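\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CE}{\overline{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Chordal Loewner chains and flows of the plane]
{Quasiconformal extensions of chordal Loewner chains via flows of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gumenyuk and Hotta [Math. Z. \textbf{285} (2017), 1063--1089] showed that
Becker's condition on the Herglotz function makes a Loewner chain of chordal
type, together with its evolution family, $k$-quasiconformally extendible. We
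give a short elementary proof of their theorem, including the explicit
extensions. A cut-off turns the Loewner equation into a spatially smooth ODE in
the whole plane, and a single integration shows that its flow is
$k$-quasiconformal.
\end{abstract}

\maketitle

\section{Introduction}

Loewner Theory represents conformal maps by means of holomorphic vector fields,
so that geometric properties of the maps can be read off from the fields. A
basic example is Becker's theorem of 1972~\cite{Be}: the elements of a classical
radial Loewner chain have $k$-quasiconformal ($k$-q.c.) extensions as soon as
its Herglotz function takes values in
\[
U(k):=\Big\{w\in\C\colon \Big|\frac{w-1}{w+1}\Big|\le k\Big\},\qquad 0\le k<1.
\]
The subject of this note is the counterpart of that theorem in the half-plane
$\UH:=\{z\colon\Re z>0\}$, due to Gumenyuk and Hotta.

\begin{theorem}[{\cite[Theorem~1.1]{GH}}]\label{TH_main}
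Let $k\in[0,1)$. Suppose that the Herglotz function $p$ of a Loewner chain
$(f_t)$ of chordal type satisfies
\begin{equation}\label{EQ_Becker}
p(z,t)\in U(k)\quad\text{for all $z\in\UH$ and a.e. $t\ge0$.}
\end{equation}
Then each of the following maps extends to a $k$-q.c. automorphism of $\CE$
fixing~$\infty$:
\begin{itemize}
\item[(i)] $f_s$, for $s\ge0$;
\item[(ii)] $\varphi_{s,t}:=f_t^{-1}\circ f_s$, and hence also its inverse, for
$t\ge s\ge0$.
\end{itemize}
\end{theorem}

The proof in~\cite{GH} follows Becker's scheme. An approximate extension is
assembled from the curves $y\mapsto f_t(\rho+iy)$. One checks that it is
injective and has enough regularity to be quasiconformal, computes its
dilatation, and lets $\rho\to0^+$. Assertion~(ii) is obtained by a separate run
of this argument for an auxiliary chain, which requires differentiating
$\varphi_{s,t}$ in the initial time~$s$. Hotta~\cite{Ho} later proved $k$-q.c.
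extendibility for chains with a variable Denjoy\,--\,Wolff point, and Gumenyuk
and Prause~\cite{GP} found a shorter proof in that generality. Their proof rests
on S{\l}odkowski's extension theorem for holomorphic motions~\cite{Sl} and gives
no formula for the extensions. To pass from $\varphi_{s,t}$ to $f_s$, it also
uses the construction of standard Loewner chains from~\cite{CDG} and a theorem
on the Loewner range.

We extend the \emph{vector field} instead of the maps. Across a thin vertical
strip, $p$ is joined to the constant~$1$ along hyperbolic geodesics of~$\UH$.
The flow of the resulting field consists of diffeomorphisms of~$\C$, so there is
no injectivity or Sobolev regularity to verify. Since a trajectory crosses the
strip at most once, the dilatation is bounded by one explicit integral, which
gives exactly the constant~$k$, whatever the width of the strip. One passage to
the limit then yields both (i) and~(ii), with explicit formulas. Besides
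differentiation of an ODE with respect to the initial point, only two textbook
properties of q.c.-maps are needed; both are also used in~\cite{GH}.

\begin{remark}
Two ideas are borrowed. The deformation $(1+\lambda q)/(1-\lambda q)$ of $p$,
where $q=(p-1)/(p+1)$, appears in~\cite{GP} (up to scaling of~$\lambda$) with
$\lambda$ the complex parameter of a holomorphic motion; here $\lambda$ is a
real function of~$\Re z$. Estimating the dilatation of a flow through the
$\bar\partial$-derivative of its vector field is classical, see
Reimann~\cite{Re} and Ahlfors~\cite{Ah}; the easy smooth case that we need is
proved below. What seems to be new is that the two fit together with no loss in
the constant, see~\eqref{EQ_key}.
\end{remark}

Section~\ref{S_prelim} states all the background we use. In
Section~\ref{S_proof} we prove Theorem~\ref{TH_details}, the detailed form of
Theorem~\ref{TH_main}.

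\section{Preliminaries}\label{S_prelim}

\subsection{Loewner chains of chordal type}
We use the terminology of \cite{BCD,CDG} and \cite[Sect.\,2]{GH}. A
\textsl{Loewner chain} in $\UH$ is a family $(f_t)_{t\ge0}$ of univalent
functions $f_t\colon\UH\to\C$ with increasing images, which is locally
absolutely continuous in~$t$, uniformly on compact subsets of~$\UH$. Its
\textsl{evolution family} $(\varphi_{s,t})$ is defined by
\begin{equation}\label{EQ_chain}
f_t\circ\varphi_{s,t}=f_s,\qquad t\ge s\ge0.
\end{equation}
The chain is \textsl{of chordal type} if every $\varphi_{s,t}$ other than the
identity has its Denjoy\,--\,Wolff point at~$\infty$. The \textsl{Herglotz
function} of such a chain, $p=-(\partial f_t/\partial t)/f_t'$, is holomorphic
in~$z$ and measurable in~$t$, and it is the right-hand side of the
Loewner\,--\,Kufarev ODE
\begin{equation}\label{EQ_Loewner}
\frac{d}{dt}\varphi_{s,t}(z)=p\big(\varphi_{s,t}(z),t\big),\qquad
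\varphi_{s,s}(z)=z\in\UH.
\end{equation}
Throughout, solutions of ODEs are locally absolutely continuous and satisfy the
equation for a.e.~$t$. Nothing from Loewner Theory will be used apart from the
defining relations \eqref{EQ_chain} and~\eqref{EQ_Loewner}.

\subsection{Quasiconformal mappings}
Write $\partial:=\partial/\partial z$ and
$\bar\partial:=\partial/\partial\bar z$. A sense-preserving homeomorphism $F$
between plane domains is \textsl{$k$-q.c.} if $F\in W^{1,1}_{\rm loc}$ and
$|\bar\partial F|\le k|\partial F|$ a.e. For a $C^1$-diffeomorphism, the
inequality says that at each point the lengths of the images of any two unit
vectors under $dF$ have ratio at most
\[
K:=(1+k)/(1-k).
\]
We need the following facts, see \cite[Ch.\,II, \S5 and Ch.\,I, \S8.1]{LV}.
\begin{itemize}
\item[Q1.] The $k$-q.c. automorphisms of $\C$ with prescribed values at two
given points form a compact set in the topology of locally uniform convergence.
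\item[Q2.] A $k$-q.c. map $F$ of $\C$ into $\C$ is onto, and setting
$F(\infty):=\infty$ makes it a $k$-q.c. automorphism of~$\CE$.
\end{itemize}

\subsection{Flows of the plane}\label{SS_flows}
Let $P\colon\C\times[0,+\infty)\to\C$ be measurable in $t$, smooth in $z=x+iy$,
and bounded together with its first and second derivatives in $x$ and~$y$. We
recall the theorem on differentiable dependence on initial data, see, e.g.,
\cite[Ch.\,2]{BP}. The problem $\dot w=P(w,t)$, $w(s)=z$, has a unique solution
$w(t)=:\Phi_{s,t}(z)$, $t\ge s$. The maps $\Phi_{s,t}$, called the \textsl{flow}
of~$P$, are sense-preserving $C^1$-diffeomorphisms of $\C$ onto itself, with
\begin{equation}\label{EQ_flow}
\Phi_{s,T}=\Phi_{t,T}\circ\Phi_{s,t},\qquad s\le t\le T.
\end{equation}
Moreover, the image $v(t)$ of any fixed vector under $d\Phi_{s,t}(z)$ solves the
variational equation
\begin{equation}\label{EQ_var}
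\dot v=\partial P(w,t)\,v+\bar\partial P(w,t)\,\bar v .
\end{equation}

\section{Extensions of evolution families and Loewner chains}\label{S_proof}

\subsection{Detailed statement}
In view of Q2, Theorem~\ref{TH_main} is contained in the next theorem, which
also includes the boundary continuity and the formulas obtained in
\cite[Sect.\,3.2]{GH}.

\begin{theorem}\label{TH_details}
Under the hypothesis of Theorem~\ref{TH_main}, for all $t\ge s\ge0$ the maps
$\varphi_{s,t}$ and $f_s$ extend to $k$-q.c. automorphisms $\Phi_{s,t}$ and
$F_s$ of~$\C$. In particular, they extend continuously to~$i\R$. For $x\ge0$ and
$y\in\R$,
\begin{align}
\Phi_{s,t}(-x+iy)&=
\begin{cases}
\varphi_{s+x,t}(iy), & x\le t-s,\\
-x+iy+t-s, & x\ge t-s,
\end{cases}\label{EQ_Phi}\\
F_s(-x+iy)&=f_{s+x}(iy).\label{EQ_F}
\end{align}
\end{theorem}

\subsection{Extension of the vector field}
After setting $p(\cdot,t)\equiv1$ for a null set of times, we may assume that
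$q:=(p-1)/(p+1)$ is holomorphic in $z\in\UH$, with $|q|\le k$, for every~$t$.
Given $\eps\in(0,1)$, take a smooth non-decreasing function $\chi$ on $\R$ equal
to $0$ on $(-\infty,\eps/2]$ and to $1$ on $[\eps,+\infty)$. Put
\[
P(z,t):=\frac{1+\chi(\Re z)\,q(z,t)}{1-\chi(\Re z)\,q(z,t)}
\quad\text{for $z\in\UH$},\qquad P(z,t):=1\quad\text{for $z\in\C\setminus\UH$}.
\]
Thus $P=p$ for $\Re z\ge\eps$ and $P=1$ for $\Re z\le\eps/2$. We have
$|1-\chi q|\ge1-k$, and Cauchy's estimates bound each $z$-derivative of $q$
uniformly for $\Re z\ge\eps/2$ and $t\ge0$. Hence Section~\ref{SS_flows} applies
to~$P$. Denote its flow by $(\Phi^\eps_{s,t})$.

\begin{lemma}\label{LM_flow}
All the diffeomorphisms $\Phi^\eps_{s,t}$ are $k$-quasiconformal.
\end{lemma}

\begin{proof}
Let $L:=\log\dfrac{1+k\chi}{1-k\chi}$, so that $0\le L\le\log K$. Since
$\bar\partial q=0$ and $\Re P=(1-\chi^2|q|^2)/|1-\chi q|^2$, in $\UH$ we have
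\begin{equation}\label{EQ_key}
2|\bar\partial P|=\frac{2\chi'|q|}{|1-\chi q|^2}
=\frac{2\chi'|q|}{1-\chi^2|q|^2}\,\Re P
\le\frac{2k\chi'}{1-k^2\chi^2}\,\Re P=L'(\Re z)\,\Re P .
\end{equation}
Outside $\UH$ both ends of~\eqref{EQ_key} vanish.

Fix $s\ge0$ and $z\in\C$. Let $w(t):=\Phi^\eps_{s,t}(z)$, and let $v_1(t)$,
$v_2(t)$ be the images of two unit vectors under $d\Phi^\eps_{s,t}(z)$.
By~\eqref{EQ_var},
$\frac{d}{dt}\log|v_j|=\Re\big(\partial P+\bar\partial P\cdot\bar v_j/v_j\big)$.
The term $\partial P$ is the same for $j=1$ and $j=2$. Therefore,
by~\eqref{EQ_key} and the equation $\dot w=P(w,t)$,
\[
\frac{d}{dt}\log\frac{|v_1|}{|v_2|}\le2\big|\bar\partial P(w,t)\big|
\le\frac{d}{dt}\,L\big(\Re w(t)\big)\quad\text{for a.e. $t\ge s$}.
\]
Integration gives $|v_1(t)|/|v_2(t)|\le K$.
\end{proof}

\subsection{Proof of Theorem~\ref{TH_details}}
As $\Re p>0$, a solution of~\eqref{EQ_Loewner} that starts in $\{\Re z\ge\eps\}$
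stays in this half-plane, where $P=p$. Outside $\UH$ we have $P=1$. By
uniqueness of solutions,
\begin{equation}\label{EQ_right}
\Phi^\eps_{s,t}(z)=\varphi_{s,t}(z)\quad\text{if $\Re z\ge\eps$},
\end{equation}
and for $x\ge0$, $y\in\R$,
\begin{equation}\label{EQ_left}
\Phi^\eps_{s,t}(-x+iy)=
\begin{cases}
\Phi^\eps_{s+x,t}(iy), & x\le t-s,\\
-x+iy+t-s, & x\ge t-s.
\end{cases}
\end{equation}

Let $\eps\to0^+$. By Lemma~\ref{LM_flow}, \eqref{EQ_right}, and Q1 with the
points $1$ and~$2$, the maps $\Phi^\eps_{s,t}$ stay in a compact set of $k$-q.c.
automorphisms of~$\C$, and each of their subsequential limits equals
$\varphi_{s,t}$ in~$\UH$. Hence $\varphi_{s,t}$ extends continuously to $i\R$,
and $\Phi^\eps_{s,t}\to\varphi_{s,t}$ on $\UH\cup i\R$. This holds for all pairs
$s\le t$, so by~\eqref{EQ_left} every subsequential limit is given outside $\UH$
by~\eqref{EQ_Phi}. Thus there is only one limit, a $k$-q.c. automorphism
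$\Phi_{s,t}$, and $\Phi^\eps_{s,t}\to\Phi_{s,t}$ locally uniformly. In
particular, the maps $\Phi_{s,t}$ satisfy~\eqref{EQ_flow}.

By~\eqref{EQ_Phi}, the bijection $\Phi_{s,t}$ translates $\{\Re z\le s-t\}$ onto
$\C\setminus\UH$, so it maps $\{\Re z>s-t\}$ onto~$\UH$. Define
\[
F_s:=f_t\circ\Phi_{s,t}\quad\text{on $\{\Re z>s-t\}$},\qquad t\ge s.
\]
These $k$-q.c. maps extend one another: for $T\ge t$, by \eqref{EQ_flow}
and~\eqref{EQ_chain},
\[
f_T\circ\Phi_{s,T}=f_T\circ\varphi_{t,T}\circ\Phi_{s,t}=f_t\circ\Phi_{s,t}
\quad\text{on $\{\Re z>s-t\}$}.
\]
Their domains increase to~$\C$, so $F_s$ is a $k$-q.c. map of $\C$, and it is
onto by~Q2. Taking $t=s$, we see that $F_s$ extends~$f_s$. Taking $t>s+x$, we
get $F_s(-x+iy)=f_t\big(\Phi_{s+x,t}(iy)\big)=F_{s+x}(iy)$, which
is~\eqref{EQ_F}.\qed

\begin{remark}
Since $F_0$ maps $\{\Re z>-t\}$ onto $f_t(\UH)$, the Loewner range
$\bigcup_{t\ge0}f_t(\UH)$ is the whole plane. This fact, an ingredient of the
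proof in~\cite{GP}, is here a consequence.
\end{remark}

\begin{remark}
The proof of Lemma~\ref{LM_flow} explains the shape of
condition~\eqref{EQ_Becker}. Along a trajectory,
$2|\bar\partial P|\,dt=|\partial P/\partial\chi|\,d\chi/\Re P$. This is the
element of length, in the hyperbolic metric $|dw|/\Re w$, of the path chosen to
join $1$ to~$p$. It is therefore natural to choose geodesics, and $U(k)$ is
precisely the closed disk of radius $\log K$ about~$1$ in this metric.
\end{remark}

\end{document}
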